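\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Hom}{\mathcal H}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\re}{\operatorname{Re}}

\title[Sampling and the Monge--Amp\`ere measure]{Monge--Amp\`ere density of sampling and interpolation sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\phi$ be a plurisubharmonic function on $\C^n$ whose Levi form is
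comparable to the Euclidean one. We prove that the critical density for
sampling and interpolation in the Fock space of $\phi$ is given by the
Monge--Amp\`ere measure of $\phi$. This removes the homogeneity assumption
from a theorem of Lindholm and settles a problem left open by Gr\"ochenig,
Haimi, Ortega-Cerd\`a and Romero. More precisely, the Bergman measure and
the Monge--Amp\`ere measure of a set differ by at most a constant times its
perimeter. We also obtain necessary density conditions for nonsmooth weights
of any finite order, with no upper bound on the Levi form. The proof compares
Gram determinants in two degrees by means of the Ohsawa--Takegoshi theorem,
and recovers the Bergman measure from such determinants on hyperplanes.
\end{abstract}
\maketitle

\section{The Bergman and Monge--Amp\`ere densities}\label{sec:intro}

How dense must a set be if it determines, in a stable way, every entire
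function that is square integrable against $e^{-\phi}$? In one variable the
points have to be counted against the Laplacian of $\phi$. In $\C^n$ the
natural substitute is the Monge--Amp\`ere measure. The problem is whether
this substitute is correct for weights without any symmetry.

Necessary density conditions go back to Beurling and Landau \cite{Landau}.
For $\phi=|z|^2$ in $\C$, sampling and interpolation sets were described by
Seip and Wallst\'en \cite{Seip}. Berndtsson and Ortega-Cerd\`a \cite{BO} and
Ortega-Cerd\`a and Seip \cite{OS} treated weights whose Laplacian lies
between two positive constants. Marco, Massaneda and Ortega-Cerd\`a
\cite{MMO} treated doubling Laplacians.

For $n>1$ density alone cannot be sufficient. In 2001 Lindholm
\cite{Lindholm} proved the necessary conditions, in terms of the
Monge--Amp\`ere measure, for weights that are homogeneous of degree two and
of class $C^2$ off the origin. Homogeneity turns large balls into large
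multiples of one fixed weight, for which the Bergman kernel has known
asymptotics. For a general weight this reduction is not available.

F\"uhr, Gr\"ochenig, Haimi, Klotz and Romero \cite{FGHKR} obtained necessary
conditions for all weights with Levi form comparable to the Euclidean one.
They count points against the diagonal of the Bergman kernel.
Gr\"ochenig, Haimi, Ortega-Cerd\`a and Romero \cite{GHOR} showed that these
inequalities are strict, which answered a question of Lindholm. However, the
Bergman kernel is not explicit. The comparison of the two densities for
general weights, and with it the validity of Lindholm's conditions without
homogeneity, was left open in \cite{GHOR}.

We prove that the two densities agree, with a remainder of the best possible
order. The proof rests on a local estimate that requires neither smoothness
nor an upper bound on the Levi form. It therefore also gives density
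conditions for weights outside the classes of \cite{FGHKR,GHOR,Lindholm}.

\subsection*{Definitions and notation}
Throughout, $dV$ is Lebesgue measure and $B(a,r)$ is an open Euclidean ball.
\begin{itemize}
\item We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\beta=dd^c|z|^2$.
      Inequalities between $(1,1)$-forms are meant in the sense of currents.
\item For a locally bounded plurisubharmonic function $\phi$, the
      Monge--Amp\`ere measure of Bedford and Taylor is
      \[
        \MA(\phi)=\frac{(dd^c\phi)^n}{n!}.
      \]
      If $\phi\in C^2$, it equals $\pi^{-n}\det(\phi_{j\bar k})\,dV$.
\item $\Per(E)$ is the perimeter of $E$, that is, the total variation of the
      gradient of its indicator function.
\item The letters $C$ and $c$ denote positive constants that may change from
      line to line. In Sections~\ref{sec:degrees}--\ref{sec:ball} they depend
      only on $n$.
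\end{itemize}

\begin{definition}[The Bergman measure]
Let $\phi$ be plurisubharmonic on a domain $\Omega\subset\C^n$. The space
$A^2(\Omega,\phi)$ consists of the holomorphic functions with
$\|f\|^2=\int_\Omega|f|^2e^{-\phi}\,dV<\infty$. Let $K(z,w)=K_w(z)$ be its
reproducing kernel and put
\[
 B_\phi(z)=K(z,z)e^{-\phi(z)}.
\]
We call $B_\phi\,dV$ the Bergman measure. For $\Omega=\C^n$ the space is
called the Fock space of $\phi$.
\end{definition}

Neither $B_\phi$ nor $\MA(\phi)$ changes when the real part of an entire
function is added to $\phi$.

\begin{definition}[Sampling and interpolation]
Put $k_w=K_w/\|K_w\|$. A set $\Lambda\subset\C^n$ is a sampling set if
$(k_w)_{w\in\Lambda}$ is a frame for the Fock space, that is,
\[
 c\|f\|^2\le\sum_{w\in\Lambda}\frac{|f(w)|^2}{K(w,w)}\le C\|f\|^2
 \qquad\bigl(f\in A^2(\C^n,\phi)\bigr).
\]
It is an interpolation set if $(k_w)_{w\in\Lambda}$ is a Riesz sequence.
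\end{definition}

The standard assumption on the weight is
\begin{equation}\label{eq:bounded}
 m\beta\le dd^c\phi\le M\beta\quad\text{on }\C^n,\qquad 0<m\le M.
\end{equation}
In this case $B_\phi$ lies between two positive constants, so $K(w,w)$ may be
replaced by $e^{\phi(w)}$. This gives the definitions used in
\cite{GHOR,Lindholm}.

\begin{definition}[The Monge--Amp\`ere densities]
The lower and upper densities of $\Lambda$ are
\[
 D^-_\phi(\Lambda)=\liminf_{r\to\infty}\inf_{a\in\C^n}
   \frac{\#\bigl(\Lambda\cap B(a,r)\bigr)}{\int_{B(a,r)}\MA(\phi)},\qquad
 D^+_\phi(\Lambda)=\limsup_{r\to\infty}\sup_{a\in\C^n}
   \frac{\#\bigl(\Lambda\cap B(a,r)\bigr)}{\int_{B(a,r)}\MA(\phi)}.
\]
The Bergman densities are defined in the same way, with $B_\phi\,dV$ in place
of $\MA(\phi)$.
\end{definition}

\subsection*{The main theorems}

\begin{theorem}\label{thm:main}
Suppose that $\phi$ satisfies \eqref{eq:bounded}. For every bounded set
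$E\subset\C^n$ of finite perimeter,
\begin{equation}\label{eq:perimeter}
 \biggl|\int_E B_\phi\,dV-\int_E\MA(\phi)\biggr|\le C\Per(E),
\end{equation}
where $C$ depends only on $n$, $m$ and $M$.
\end{theorem}

\begin{corollary}\label{cor:density}
Under \eqref{eq:bounded}, the Bergman densities of every set are equal to its
Monge--Amp\`ere densities. Every sampling set satisfies
$D_\phi^-(\Lambda)>1$, and every interpolation set satisfies
$D_\phi^+(\Lambda)<1$. The infimum of $D_\phi^-$ over all sampling sets
is~$1$.
\end{corollary}
\begin{proof}
The Monge--Amp\`ere measure of $B(a,r)$ is at least $m^nr^{2n}/n!$, and the
perimeter of this ball is $C r^{2n-1}$. By \eqref{eq:perimeter}, the ratio of
the two measures of $B(a,r)$ tends to $1$ as $r\to\infty$, uniformly in $a$.
This proves the first assertion. The other three assertions, with Bergman
densities in place of $D_\phi^\pm$, are the main results of \cite{GHOR}.
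\end{proof}

The order of the remainder in \eqref{eq:perimeter} cannot be improved. Take
$\phi=|z|^2+\frac1{16}\cos4x$, where $x=\re z_1$. The density of $\MA(\phi)$
is $\pi^{-n}(1-\frac14\cos4x)$, while $B_\phi$ lies within a factor $e^{1/8}$
of $\pi^{-n}$. Both are periodic functions of $x$ alone, because they are
invariant under the translations that preserve $dd^c\phi$. Their difference
is not identically zero. Hence the left-hand side of \eqref{eq:perimeter} is
at least $cR^{2n-1}$ for some cubes of arbitrarily large side $R$.

The next theorem allows any finite order of growth. The Levi form may be
singular and may tend to zero at infinity.

\begin{theorem}\label{thm:order}
Let $0<\sigma\le1$, $\varrho\ge2\sigma$ and $A\ge1$. Let $\phi$ be a locally
Lipschitz function on $\C^n$ such that
\begin{equation}\label{eq:order}
 |\phi|\le A(1+|z|)^{\varrho},\qquad |\nabla\phi|\le A(1+|z|)^{A},\qquad
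 dd^c\phi\ge A^{-1}(1+|z|)^{2\sigma-2}\beta .
\end{equation}
Let $\chi\in C_c^\infty(\C^n)$ be nonnegative. If $\Lambda$ is a sampling
set, then for all large $R$,
\[
 \sum_{w\in\Lambda}\chi(w/R)\ge\int\chi(z/R)\,\MA(\phi)
       -CR^{n\varrho-\sigma}\log R .
\]
If $\Lambda$ is an interpolation set, then for all large $R$,
\[
 \sum_{w\in\Lambda}\chi(w/R)\le\int\chi(z/R)\,\MA(\phi)
       +CR^{n\varrho-\sigma}\log R .
\]
The constant $C$ does not depend on $R$.
\end{theorem}

The natural size of the main term is $R^{n\varrho}$. For example, take
$\phi=(1+|z|^2)^\sigma+\max_j|z_j|^\varrho$ with $\varrho>\max\{1,2\sigma\}$.
The main term divided by $R^{n\varrho}$ then tends to the integral of $\chi$
against a nonzero measure carried by $\{|z_1|=\dots=|z_n|\}$.

Both theorems follow from a local estimate.

\begin{theorem}\label{thm:local}
Let $\phi$ be plurisubharmonic on a pseudoconvex domain $\Omega\subset\C^n$
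containing $B(a,r)$. Let $L\ge k\ge2$ and $\kappa\ge0$. Suppose that, on
$B(a,r)$, the function $\phi$ is Lipschitz and
\[
 |\phi|\le k,\qquad r|\nabla\phi|\le L,\qquad r^2dd^c\phi\ge\kappa\beta .
\]
Then for every $\chi\in C_c^\infty\bigl(B(0,1/4)\bigr)$,
\begin{equation}\label{eq:local}
 \biggl|\int\chi\Bigl(\frac{z-a}{r}\Bigr)
      \bigl(B_\phi\,dV-\MA(\phi)\bigr)\biggr|
 \le C\|\chi\|_{C^{2n}}
      \Bigl(k^{n-1}\log L+L^{2n}e^{-c\sqrt\kappa}\Bigr),
\end{equation}
where $C$ and $c$ depend only on $n$.
\end{theorem}

For a fixed Lipschitz, strictly plurisubharmonic weight, \eqref{eq:local}
shows that $k^{-n}B_{k\phi}\,dV$ converges to $\MA(\phi)$ at the rate
$(\log k)/k$ on smooth test functions. The power of $k$ is optimal, as the
second term of the Bergman expansion for smooth weights shows \cite{Lu}.
On compact manifolds, convergence for continuous weights is due to Berman,
Boucksom and Witt Nystr\"om \cite{BBW}, and we use their theorem. Power rates
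for the related problem of Fekete points with H\"older weights were obtained
by Dinh, Ma and Nguy\^en \cite{DMN}.

Under \eqref{eq:bounded}, the equality of the two averages has the form of an
index theorem. Roe's heat equation method \cite{Roe} should offer another
approach to that case, after smoothing the weight. It needs bounded
curvature, which Theorems~\ref{thm:order} and~\ref{thm:local} do not assume.

\section{A comparison of two degrees}\label{sec:degrees}

In this section and the next we work with the space $\Hom_d$ of homogeneous
polynomials of degree $d$ in $Z=(Z_0,\ldots,Z_n)\in\C^{n+1}$. Let $\mu$ be the
Fubini--Study probability measure on $\PP^n$. The integral against $\mu$ of a
function homogeneous of degree zero equals its mean over the unit ball of
$\C^{n+1}$. We use the same notation on linear subspaces.

\begin{definition}[Weights of type $(d,L)$]
Let $d\ge1$ be an integer and $L\ge\max\{d,2\}$. A weight of type $(d,L)$ is
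a plurisubharmonic function on $\C^{n+1}$ of the form
\[
 \Phi(Z)=d\log|Z|^2+u\bigl(Z/|Z|\bigr),
\]
where $u$ is circle invariant and $L$-Lipschitz on the unit sphere, and
$|u|\le d$. For $p\in\Hom_d$ put
\[
 \|p\|_{2,\Phi}^2=\int|p|^2e^{-\Phi}\,d\mu,\qquad
 \|p\|_{\infty,\Phi}^2=\sup|p|^2e^{-\Phi}.
\]
Let $G(\Phi)$ be the Gram determinant of the monomials of degree $d$ for the
first norm.
\end{definition}

For a positive integer $q$, the weight $q\Phi$ has type $(qd,qL)$. The
restriction of $\Phi$ to a linear hyperplane has type $(d,L)$. A unitary
change of coordinates acts on $\Hom_d$ with determinant of modulus one.
Thus $G(\Phi)$ does not depend on the choice of unitary coordinates.

We have
\begin{equation}\label{eq:norms}
 \|p\|_{2,\Phi}\le\|p\|_{\infty,\Phi}\le CL^n\|p\|_{2,\Phi}
 \qquad(p\in\Hom_d).
\end{equation}
Indeed, by unitary invariance it suffices to estimate $|p|^2e^{-\Phi}$ at
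$(1,0,\ldots,0)$. The function $z\mapsto\Phi(1,z)$ has oscillation at most
$C$ on $B(0,1/L)$. Apply the mean value inequality to $|p(1,z)|^2$ on this
ball.

The Ohsawa--Takegoshi theorem \cite{OT} states the following. Let $D$ be a
bounded pseudoconvex domain, $H$ a complex hyperplane and $\Psi$ a
plurisubharmonic function on $D$. Every holomorphic function $f$ on $D\cap H$
with $\int_{D\cap H}|f|^2e^{-\Psi}<\infty$ has a holomorphic extension $F$ to
$D$ with
\[
 \int_D|F|^2e^{-\Psi}\le C_D\int_{D\cap H}|f|^2e^{-\Psi}.
\]
The constant $C_D$ depends only on the diameter of $D$.

\begin{lemma}\label{lem:extension}
Let $e\ge0$ be an integer. Let $\Psi$ be plurisubharmonic on $\C^{n+1}$, with
$\Psi(tZ)=\Psi(Z)+e\log|t|^2$ for $t\in\C\setminus\{0\}$. Let $f$ be a
homogeneous polynomial of degree $e$ on a linear hyperplane $H$. Then $f$ has
an extension $F\in\Hom_e$ with
\[
 \int_{\PP^n}|F|^2e^{-\Psi}\,d\mu\le C\int_{\PP(H)}|f|^2e^{-\Psi}\,d\mu,
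\]
provided the right-hand side is finite.
\end{lemma}
\begin{proof}
Let $F_0$ be the extension given by the Ohsawa--Takegoshi theorem on the unit
ball. Its homogeneous part of degree $e$ is
\[
 F(Z)=\frac1{2\pi}\int_0^{2\pi}\exp(-ie\theta)\,F_0\bigl(\exp(i\theta)Z\bigr)\,d\theta .
\]
It also extends $f$. Since $\Psi$ is circle invariant, the weighted norm of
$F$ is at most that of $F_0$.
\end{proof}

Order the monomials of a given degree lexicographically, by increasing
exponent of $Z_n$, then of $Z_{n-1}$, and so on. Call a homogeneous polynomial
\emph{$\alpha$-monic} if it equals $Z^\alpha$ plus a combination of later
monomials. The product of an $\alpha$-monic and an $\alpha'$-monic polynomial
is $(\alpha+\alpha')$-monic.

The next lemma provides a substitute for the $j$th root of a monic
polynomial. The use of $L^2$ extension to replace a plurisubharmonic function
by a holomorphic one goes back to Demailly \cite{Dem92}. Bialas-Ciez and
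Pierzcha\l a \cite[Lemma~3.1]{BP} use it to attain the value of an extremal
function at a point by a polynomial of prescribed degree, with a polynomial
loss. Here we prescribe a leading coefficient instead of a value.

\begin{lemma}\label{lem:root}
Let $j\ge1$ and let $p$ be $j\alpha$-monic. There is an $\alpha$-monic
polynomial $f$ with
\[
 \int|f|^2|p|^{-2/j}\,d\mu\le C .
\]
\end{lemma}
\begin{proof}
We use induction on $n$. For $n=0$ take $f=Z_0^{\alpha_0}$. For $n\ge1$
write $\alpha=(\alpha',\alpha_n)$ and $p=Z_n^{j\alpha_n}\tilde p$. The
restriction $p'$ of $\tilde p$ to $\{Z_n=0\}$ is $j\alpha'$-monic. Let $f'$
be the $\alpha'$-monic polynomial that the induction hypothesis gives for
$p'$. Extend $f'$ to $F$ by Lemma~\ref{lem:extension}, with
$\Psi=\frac1j\log|\tilde p|^2$. Then $f=Z_n^{\alpha_n}F$ is $\alpha$-monic,
and $|f|^2|p|^{-2/j}=|F|^2e^{-\Psi}$ almost everywhere.
\end{proof}

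We now use the directional Chebyshev constants of Zaharjuta \cite{Zah}, in
the weighted form studied by Witt Nystr\"om \cite{WN}.
Lemma~\ref{lem:root} gives a rate for their convergence.

\begin{proposition}\label{prop:gram}
Let $n\ge0$ and let $\Phi$ have type $(d,L)$ on $\C^{n+1}$. For every integer
$q\ge1$,
\begin{equation}\label{eq:gram}
 \bigl|q^{-n-1}\log G(q\Phi)-\log G(\Phi)\bigr|\le Cd^{\,n}\log L .
\end{equation}
\end{proposition}
\begin{proof}
For $n=0$ the left-hand side is zero. Let $n\ge1$. For a multi-index $\alpha$
with $|\alpha|=qd$ put
\[
 s(\alpha)=\min_p\log\|p\|_{2,q\Phi}^2,\qquad
 t(\alpha)=\min_p\log\|p\|_{\infty,q\Phi}^2,
\]
where $p$ runs over the $\alpha$-monic polynomials. Orthogonalization gives
\begin{equation}\label{eq:gs}
 \log G(q\Phi)=\sum_{|\alpha|=qd}s(\alpha).
\end{equation}
Taking products shows that $t(\alpha+\alpha')\le t(\alpha)+t(\alpha')$.
The choice $p=Z^\alpha$ gives $t(\alpha)\le qd$. Cauchy's inequality on the
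torus $|Z_0|=\dots=|Z_n|=1$ gives $t(\alpha)\ge-qd\bigl(1+\log(n+1)\bigr)$.

Let $\Sigma$ be the set of vectors in $\mathbb Q^{n+1}$ whose entries are
nonnegative and have sum $d$. For $x\in\Sigma$ put
\[
 \tau(x)=\inf\bigl\{t(qx)/q : q\ge1 \text{ an integer},\ qx\in\mathbb Z^{n+1}\bigr\}.
\]
Then $|\tau|\le Cd$. By subadditivity, $t(qx)/q$ does not increase when $q$
is replaced by a multiple. Thus the infima at two points $x,y$ can be
approached with a common $q$. For integers $i,j\ge1$ we have
$t(iqx+jqy)\le i\,t(qx)+j\,t(qy)$. It follows that $\tau$ is convex with
respect to rational convex combinations.

We claim that
\begin{equation}\label{eq:cheb}
 \bigl|s(\alpha)-q\,\tau(\alpha/q)\bigr|\le C\log(qL)
 \qquad(|\alpha|=qd).
\end{equation}
By \eqref{eq:norms} and the definition of $\tau$,
\[
 s(\alpha)\ge t(\alpha)-C\log(qL)\ge q\,\tau(\alpha/q)-C\log(qL).
\]
For the converse, let $p$ attain the minimum $t(j\alpha)$. Then
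$e^{-q\Phi}\le e^{t(j\alpha)/j}|p|^{-2/j}$. Lemma~\ref{lem:root} gives
$s(\alpha)\le t(j\alpha)/j+C$. The infimum of $t(j\alpha)/j$ over $j$ is
$q\,\tau(\alpha/q)$. This proves \eqref{eq:cheb}.

Put $S_q=q^{-n}\sum_{|\alpha|=qd}\tau(\alpha/q)$. The sum has at most
$(2qd)^n$ terms. By \eqref{eq:gs} and \eqref{eq:cheb},
\[
 \bigl|q^{-n-1}\log G(q\Phi)-S_q\bigr|
 \le Cd^{\,n}\,\frac{\log(qL)}{q}\le Cd^{\,n}\log L .
\]
It remains to show that $|S_q-S_1|\le Cd^{\,n}$. Regard $\tau$ as a function
of $(x_1,\ldots,x_n)$ and extend it by zero to the rational points of
$[0,d]^n$. Let $g$ be its restriction to a line parallel to a coordinate
axis. By convexity and the bound on $\tau$, both $\sup|g|$ and the total
variation of $g$ are at most $Cd$. Comparing the values of $g$ on each
interval $[i,i+1)$ with $g(i)$, we obtain
\[
 \biggl|\frac1q\sum_{j=0}^{qd}g(j/q)-\sum_{i=0}^dg(i)\biggr|\le Cd .
\]
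Pass from $S_q$ to $S_1$ by making this replacement in one variable at a
time. At each step the sum over any other variable has total weight at most
$d+1$. Hence $|S_q-S_1|\le Cnd(d+1)^{n-1}$.
\end{proof}

\section{The estimate on projective space}\label{sec:projective}

Let $n\ge1$ and let $\Phi$ have type $(d,L)$ on $\C^{n+1}$. If $(e_j)$ is an
orthonormal basis of $\Hom_d$, the Bergman measure of $\Phi$ on $\PP^n$ is
\[
 \nu_\Phi=\sum_j|e_j|^2e^{-\Phi}\,\mu .
\]
We express its logarithmic potentials through Gram determinants on
hyperplanes. A formula of this kind for the limiting energies underlies
Rumely's formula for the transfinite diameter \cite{Rumely}. We need a
version in a fixed degree.

\begin{lemma}\label{lem:hyperplane}
Let $\ell,\ell'$ be linear forms of norm one, with kernels $H,H'$. Then
\begin{equation}\label{eq:hyperplane}
 \biggl|\int\log\Bigl|\frac{\ell}{\ell'}\Bigr|^2d\nu_\Phi
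   -\log\frac{G(\Phi|_{H'})}{G(\Phi|_H)}\biggr|\le Cd^{\,n-1}\log L .
\end{equation}
\end{lemma}
\begin{proof}
The subspace $\ell\Hom_{d-1}$ of $\Hom_d$ has codimension $N\le Cd^{\,n-1}$.
Let $\Gamma(\ell)$ be the Gram determinant of the polynomials $\ell Z^\gamma$,
$|\gamma|=d-1$. Like $G(\Phi)$, it does not depend on the choice of unitary
coordinates. Choose coordinates in which $\ell=Z_n$. Then
\[
 G(\Phi)=\Gamma(\ell)\,\widetilde G ,
\]
where $\widetilde G$ is the Gram determinant of the monomials on $H$ for the
quotient norm
\[
 \|f\|_*=\min\bigl\{\|F\|_{2,\Phi} : F\in\Hom_d,\ F|_H=f\bigr\}.
\]
Lemma~\ref{lem:extension} gives $\|f\|_*\le C\|f\|_{2,\Phi|_H}$, and
\eqref{eq:norms} gives $\|f\|_{2,\Phi|_H}\le CL^n\|f\|_*$. Therefore
$\log\widetilde G$ and $\log G(\Phi|_H)$ differ by at most $CN\log L$.
The same holds for $\ell'$, so
\begin{equation}\label{eq:quotient}
 \biggl|\log\frac{\Gamma(\ell)}{\Gamma(\ell')}
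   -\log\frac{G(\Phi|_{H'})}{G(\Phi|_H)}\biggr|\le CN\log L .
\end{equation}

Multiplication by $h=\ell/\ell'$ maps $\ell'Z^\gamma$ to $\ell Z^\gamma$.
Choose an orthonormal basis $(e_j)$ of $\ell'\Hom_{d-1}$ for which the
polynomials $he_j$ are orthogonal. Jensen's inequality gives
\[
 \log\frac{\Gamma(\ell)}{\Gamma(\ell')}
 =\sum_j\log\|he_j\|_{2,\Phi}^2
 \ge\sum_j\int\log|h|^2\,|e_j|^2e^{-\Phi}\,d\mu .
\]
Complete $(e_j)$ to an orthonormal basis of $\Hom_d$. For each of the $N$
added vectors $p$, Jensen's inequality and \eqref{eq:norms} give
\[
 \int\log|h|^2\,|p|^2e^{-\Phi}\,d\mu
 \le2\log\biggl(CL^{2n}\int|h|\,d\mu\biggr)\le C\log L .
\]
Here we used that $|Z|/|\ell'(Z)|$ is integrable on $\PP^n$. Adding these
inequalities and using \eqref{eq:quotient}, we obtain
\[
 \int\log|h|^2\,d\nu_\Phi
 \le\log\frac{G(\Phi|_{H'})}{G(\Phi|_H)}+CN\log L .
\]
The opposite bound follows by exchanging $\ell$ and $\ell'$.
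\end{proof}

Identify $\C^n$ with the chart $\{Z_0=1\}$ of $\PP^n$.

\begin{proposition}\label{prop:projective}
Put $\varphi(z)=\Phi(1,z)$. For every $\chi\in C_c^\infty\bigl(B(0,1)\bigr)$,
\[
 \biggl|\int\chi\,d\nu_\Phi-\int\chi\,\MA(\varphi)\biggr|
 \le C\|\chi\|_{C^{2n}}\,d^{\,n-1}\log L .
\]
\end{proposition}
\begin{proof}
Fix $q\ge1$ and put $\omega_q=\nu_\Phi-q^{-n}\nu_{q\Phi}$. Apply
Lemma~\ref{lem:hyperplane} to $\Phi$ and to $q\Phi$. Then apply
Proposition~\ref{prop:gram} on $H$ and $H'$, with $n-1$ in place of $n$.
For all linear forms $\ell,\ell'$ of norm one we obtain
\begin{equation}\label{eq:potential}
 \biggl|\int\log\Bigl|\frac{\ell}{\ell'}\Bigr|^2d\omega_q\biggr|
 \le Cd^{\,n-1}\log L .
\end{equation}
Counting dimensions gives
\begin{equation}\label{eq:mass}
 \bigl|\omega_q(\PP^n)\bigr|
 =\biggl|\binom{d+n}{n}-q^{-n}\binom{qd+n}{n}\biggr|\le Cd^{\,n-1}.
\end{equation}

For a unit vector $\theta\in\C^n$ and $b\in\C$, let $R_\theta\chi(b)$ be the
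integral of $\chi$ over the hyperplane $\langle z,\theta\rangle=b$. It is a
smooth function of $b$ supported in the unit disk. The inversion formula for
the complex Radon transform reads
\[
 \chi(z)=c_n\int_{|\theta|=1}
   \bigl(\Delta^{n-1}R_\theta\chi\bigr)\bigl(\langle z,\theta\rangle\bigr)
   \,d\theta ,
\]
with a real constant $c_n$. It is Fourier inversion in the coordinates
$\zeta\theta$, $\zeta\in\C$, in which Lebesgue measure has a density
proportional to $|\zeta|^{2n-2}$. A compactly supported smooth function on
$\C$ is the logarithmic potential of its Laplacian. Hence
\[
 \chi(z)=\int\log\bigl|\langle z,\theta\rangle-b\bigr|^2\,d\xi(\theta,b),
 \qquad
 d\xi=\frac{c_n}{4\pi}\,\Delta^nR_\theta\chi(b)\,dV(b)\,d\theta .
\]
The measure $\xi$ is supported in $\{|b|\le1\}$ and has total variation at
most $C\|\chi\|_{C^{2n}}$. For each $(\theta,b)$ there is a linear form
$\ell$ of norm one with
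\[
 \log\bigl|\langle z,\theta\rangle-b\bigr|^2
 =\log\Bigl|\frac{\ell}{Z_0}\Bigr|^2+\log\bigl(1+|b|^2\bigr).
\]
The measure $\omega_q$ has a bounded density with respect to $\mu$, so
Fubini's theorem applies. By \eqref{eq:potential} and \eqref{eq:mass},
\[
 \biggl|\int\chi\,d\omega_q\biggr|\le C\|\chi\|_{C^{2n}}\,d^{\,n-1}\log L ,
\]
uniformly in $q$.

Finally we use \cite[Theorem~B]{BBW}. For an ample line bundle with a
continuous plurisubharmonic metric, and a smooth volume form, it states that
the normalized Bergman measures of the tensor powers converge weakly to the
normalized Monge--Amp\`ere measure of the metric. In our notation,
$q^{-n}\int\chi\,d\nu_{q\Phi}\to\int\chi\,\MA(\varphi)$. Let $q\to\infty$.
\end{proof}

\section{The estimate on a ball}\label{sec:ball}

We use H\"ormander's estimate in the following form \cite{Dem82}. Let $\psi$
be plurisubharmonic on a pseudoconvex domain $\Omega$, with
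$dd^c\psi\ge\kappa\beta$ on an open set $D\subset\Omega$, where $\kappa>0$.
Let $v\in L^2(\Omega,e^{-\psi})$ be orthogonal to $A^2(\Omega,\psi)$, and let
$\bar\partial v$ vanish outside $D$. Then
\begin{equation}\label{eq:hormander}
 \int_\Omega|v|^2e^{-\psi}\,dV
 \le\frac C\kappa\int_D|\bar\partial v|^2e^{-\psi}\,dV .
\end{equation}
The following localization lemma is of a known kind. Its proof uses the
weighted estimates of Delin \cite{Delin} and of Berndtsson and Charpentier
\cite{BC}. Fix a smooth function $0\le\eta_0\le1$ with compact support in
$B(0,1)$ that equals $1$ on $B(0,3/4)$.

\begin{lemma}\label{lem:localization}
Let $\phi$ be plurisubharmonic on a pseudoconvex domain $\Omega$ containing
$D=B(w,r)$. Suppose that $\phi$ is Lipschitz on $D$, with
$r|\nabla\phi|\le L$ and $r^2dd^c\phi\ge\kappa\beta$ there, where $L\ge2$ and
$\kappa\ge0$. Then
\begin{equation}\label{eq:upper}
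 B_\phi(w)\le CL^{2n}r^{-2n}.
\end{equation}
Let $P$ be the orthogonal projection onto $A^2(\Omega,\phi)$ and put
$\eta(z)=\eta_0\bigl((z-w)/r\bigr)$. The following hold with
$\varepsilon=CL^{2n}e^{-c\sqrt\kappa}$.
\begin{enumerate}
\item[\textup{(i)}] For every $f\in A^2(D,\phi)$,
\[
 \bigl|f(w)-P(\eta f)(w)\bigr|^2e^{-\phi(w)}
 \le\varepsilon r^{-2n}\int_D|f|^2e^{-\phi}\,dV .
\]
\item[\textup{(ii)}] We have
$e^{-\phi(w)}\int_{\Omega\setminus D}|K_w|^2e^{-\phi}\,dV\le\varepsilon r^{-2n}$.
\item[\textup{(iii)}] If $\phi'$ is plurisubharmonic on a pseudoconvex domain
$\Omega'\supset D$ and $\phi'=\phi$ on $D$, then
$|B_\phi(w)-B_{\phi'}(w)|\le\varepsilon r^{-2n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $r=1$. For $g$ holomorphic on $B(w,1/2)$, the mean value
inequality on $B(w,1/L)$ gives
\begin{equation}\label{eq:mean}
 |g(w)|^2e^{-\phi(w)}\le CL^{2n}\int_{B(w,1/2)}|g|^2e^{-\phi}\,dV .
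\end{equation}
This proves \eqref{eq:upper}, and also (i)--(iii) when $\kappa<1$.

Let $\kappa\ge1$ and put $v=\eta f-P(\eta f)$. Fix a smooth function
$\zeta\ge0$ with compact support in $B(w,3/4)$ that equals $1$ on $B(w,1/2)$.
Put $\psi=\delta\sqrt\kappa\,\zeta$, where $\delta>0$ is small and depends
only on $n$. Then $\phi+\psi$ is plurisubharmonic on $\Omega$, and
$dd^c(\phi+\psi)\ge\kappa\beta/2$ on $D$. The function $ve^\psi$ is
orthogonal to $A^2(\Omega,\phi+\psi)$, and
\[
 \bar\partial(ve^\psi)=e^\psi\bigl(f\bar\partial\eta+v\bar\partial\psi\bigr)
\]
vanishes outside $D$. Since $\psi=0$ on the support of $\bar\partial\eta$,
estimate \eqref{eq:hormander} gives
\[
 \int_\Omega|v|^2e^{\psi-\phi}\,dV
 \le C\int_D|f|^2e^{-\phi}\,dV+C\delta^2\int_\Omega|v|^2e^{\psi-\phi}\,dV .
\]
For small $\delta$ the last term is absorbed by the left-hand side. On
$B(w,1/2)$ the function $v$ is holomorphic and $\psi=\delta\sqrt\kappa$.
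Thus (i) follows from \eqref{eq:mean} with $g=v$.

Now take $f=K_w$ in (i). We have
\[
 f(w)-P(\eta f)(w)=\int_\Omega(1-\eta)|K_w|^2e^{-\phi}\,dV,\qquad
 \int_D|f|^2e^{-\phi}\,dV\le CL^{2n}e^{\phi(w)} .
\]
Taking square roots gives (ii), with new constants $C$ and $c$.

For (iii), let $K'$ be the kernel of $A^2(\Omega',\phi')$ and put
$I=\int_D\eta K'_w\overline{K_w}\,e^{-\phi}\,dV$. Apply (i) to $f=K'_w$.
Then apply (i) for the pair $(\Omega',\phi')$ to $f=K_w$. As before, we find
that both $|K'(w,w)-I|$ and $|K(w,w)-\bar I|$ are at most
$CL^{2n}e^{-c\sqrt\kappa}e^{\phi(w)}$. Since $K(w,w)$ is real, (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Both measures are compatible with translations and dilations, so we may take
$a=0$ and $r=1$. By \eqref{eq:upper} and the Chern--Levine--Nirenberg
inequality, both have mass at most $CL^{2n}$ on $B(0,1/4)$. We may therefore
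assume that $\kappa\ge n+1$.

Put $\rho=\log(1+|z|^2)$. Since $dd^c\rho\le\beta$, the function
$\phi_0=\phi-(n+1)\rho$ is plurisubharmonic on $B(0,1)$. There
$|\phi_0|\le k'$, where $k'=k+n+1$. Let $d=\lceil10k'\rceil$. The function
$d(\rho-1/3)$ is less than $-k'$ for $|z|\le1/2$ and greater than $k'$ for
$|z|\ge3/4$. Hence
\[
 \varphi=\begin{cases}
   \max\{\phi_0,\ d(\rho-1/3)\}&\text{on }B(0,1),\\
   d(\rho-1/3)&\text{elsewhere}
 \end{cases}
\]
is plurisubharmonic on $\C^n$ and equals $\phi_0$ on $B(0,1/2)$. The function
$u=\varphi-d\rho$ is $CL$-Lipschitz, satisfies $|u|\le d$, and is constant
for $|z|\ge3/4$. Thus $\varphi(z)=\Phi(1,z)$ for a weight $\Phi$ of type
$(d,CL)$.

Put $\phi'=\varphi+(n+1)\rho$. The space $A^2(\C^n,\phi')$ consists of the
polynomials of degree at most $d$. On $\C^n$ the measure $\mu$ is a constant
multiple of $e^{-(n+1)\rho}\,dV$. Therefore $\nu_\Phi=B_{\phi'}\,dV$. Since
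$d\le Ck$, Proposition~\ref{prop:projective} gives
\[
 \biggl|\int\chi B_{\phi'}\,dV-\int\chi\,\MA(\phi_0)\biggr|
 \le C\|\chi\|_{C^{2n}}\,k^{n-1}\log L .
\]

We have $\phi'=\phi$ on $B(0,1/2)$. Lemma~\ref{lem:localization}\,(iii),
applied on balls of radius $1/4$, gives
\[
 |B_\phi-B_{\phi'}|\le CL^{2n}e^{-c\sqrt\kappa}\quad\text{on }B(0,1/4).
\]
Finally, $\MA(\phi)-\MA(\phi_0)$ is a linear combination of the measures
$(dd^c\phi_0)^j\wedge(dd^c\rho)^{n-j}$ with $j\le n-1$. By the
Chern--Levine--Nirenberg inequality, its mass on $B(0,1/4)$ is at most
$Ck^{n-1}$. These three estimates prove \eqref{eq:local}.
\end{proof}

\section{Weights of bounded curvature}\label{sec:bounded}

We first recall a standard normalization of the weight on a ball.

\begin{lemma}\label{lem:gauge}
Let $\phi$ be plurisubharmonic on $\C^n$, with $dd^c\phi\le M\beta$ for some
$M>0$. For every ball $B(a,r)$ there is a holomorphic polynomial $g$ such
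that
\[
 |\phi-\re g|+r\bigl|\nabla(\phi-\re g)\bigr|\le C_nMr^2
 \quad\text{on }B(a,r).
\]
\end{lemma}
\begin{proof}
By scaling it suffices to treat $M=1$, $a=0$ and one radius $r=r_n$. The
derivatives $\phi_{j\bar k}$ are bounded by $1$. On $B(0,1)$ write
$\phi=v+h$, where $v$ is the Newtonian potential of the restriction of
$\Delta\phi$ to this ball. Then $\|v\|_{C^1(B(0,1))}\le C_n$ and $h$ is
harmonic. The functions $h_{j\bar k}=\phi_{j\bar k}-v_{j\bar k}$ are harmonic.
Convolution with a fixed radial test function shows that they are bounded by
$C_n$ on $B(0,1/2)$.

By the interior estimates for harmonic functions, the coefficient of
$z^\alpha\bar z^\gamma$ in the Taylor series of $h$ at $0$ is at most
$C_n^{|\alpha|+|\gamma|}$ in modulus whenever $\alpha\ne0$ and $\gamma\ne0$.
For small $r_n$ the whole series converges absolutely on $B(0,2r_n)$, and the
sum of these mixed terms has $C^1$ norm at most $C_n$ on $B(0,r_n)$. The
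remaining terms form the real part of a holomorphic power series. Take for
$g$ a sufficiently long partial sum of that series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here the constants depend on $n$, $m$ and $M$. Put
$\nu=B_\phi\,dV-\MA(\phi)$. By \eqref{eq:bounded}, Lemma~\ref{lem:gauge} and
\eqref{eq:upper}, the density of $\nu$ is bounded by $C$.

Fix $\chi\in C_c^\infty\bigl(B(0,1/4)\bigr)$ and write
$\chi_r(z)=r^{-2n}\chi(z/r)$. For $r\ge1$ apply Theorem~\ref{thm:local} on
$B(a,r)$ to the weight $\phi-\re g$ of Lemma~\ref{lem:gauge}. We may take
$k=L=Cr^2$ and $\kappa=mr^2$. This gives
\[
 \biggl|\int\chi_r(z-a)\,d\nu(z)\biggr|\le C_\chi\frac{\log(2+r)}{r^2}
 \qquad(a\in\C^n,\ r\ge1).
\]
Consequently, for every $f\in C_c^\infty(\C^n)$,
\begin{equation}\label{eq:scale}
 \biggl|\int f*\chi_r\,d\nu\biggr|
 \le C_\chi\frac{\log(2+r)}{r^2}\,\|f\|_{L^1}\qquad(r\ge1).
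\end{equation}

We now add the contributions of all scales. Choose $\chi\ge0$ with integral
one, and let $x_1,\ldots,x_{2n}$ be the real coordinates. Then
\[
 \frac{d}{dr}(f*\chi_r)
 =-\sum_{i=1}^{2n}\frac{\partial f}{\partial x_i}*(x_i\chi)_r .
\]
By \eqref{eq:scale}, $\int f*\chi_r\,d\nu\to0$ as $r\to\infty$. Applying
\eqref{eq:scale} to the test functions $x_i\chi$, we obtain
\[
 \biggl|\int f*\chi_1\,d\nu\biggr|
 \le C\|\nabla f\|_{L^1}\int_1^\infty\frac{\log(2+r)}{r^2}\,dr
 \le C\|\nabla f\|_{L^1}.
\]
Also $\|f-f*\chi_1\|_{L^1}\le\|\nabla f\|_{L^1}$, and $\nu$ has a bounded
density. Therefore
\[
 \biggl|\int f\,d\nu\biggr|\le C\|\nabla f\|_{L^1}
 \qquad\bigl(f\in C_c^\infty(\C^n)\bigr).
\]
Take $f=\mathbf 1_E*\chi_r$, for which $\|\nabla f\|_{L^1}\le\Per(E)$, and
let $r\to0$.
\end{proof}

\section{Weights of finite order}\label{sec:order}

To count points we expand the reproducing kernel in a frame and its dual, as
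in Nitzan and Olevskii \cite{NO} and in \cite{FGHKR}.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Here the constants may depend on $\phi$, $\Lambda$ and $\chi$, and $R$ is
large. After rescaling $R$ we may assume that $\chi$ is supported in
$B(0,1)$. Write $\chi^R(z)=\chi(z/R)$.

Apply Theorem~\ref{thm:local} on $B(0,4R)$. By \eqref{eq:order} we may take
$k=CR^\varrho$, $\kappa=cR^{2\sigma}$ and $L$ equal to a fixed power of $R$.
This gives
\begin{equation}\label{eq:smooth}
 \int\chi^RB_\phi\,dV
 =\int\chi^R\,\MA(\phi)+O\bigl(R^{(n-1)\varrho}\log R\bigr).
\end{equation}
The same estimate for a wider cutoff, together with the
Chern--Levine--Nirenberg inequality, gives
\begin{equation}\label{eq:total}
 \int_{B(0,2R)}B_\phi\,dV\le CR^{n\varrho}.
\end{equation}

Next we localize the normalized kernels. Put $N=n\varrho+1$ and
$\delta_R=C_0R^{1-\sigma}\log R$. For large $R$ we have $\delta_R\le R/2$.
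If $|w|\le R$, Lemma~\ref{lem:localization} applies to $D=B(w,\delta_R)$ with
$L=R^{A+2}$ and $\kappa=cC_0^2\log^2R$. Choose $C_0$ so large that
$\varepsilon\le R^{-2N}$.

Applying the Ohsawa--Takegoshi theorem $n$ times, after scaling $D$ to the
unit ball, we find $f\in A^2(D,\phi)$ with
\[
 f(w)=e^{\phi(w)/2},\qquad\int_D|f|^2e^{-\phi}\,dV\le C\delta_R^{2n}.
\]
By Lemma~\ref{lem:localization}\,(i), $|P(\eta f)(w)|\ge\frac12e^{\phi(w)/2}$.
Hence $B_\phi(w)\ge c\,\delta_R^{-2n}$. In particular $K_w\ne0$.
Lemma~\ref{lem:localization}\,(ii) now gives
\begin{equation}\label{eq:tail}
 \int_{|z-w|\ge\delta_R}|k_w|^2e^{-\phi}\,dV\le CR^{-2N}\qquad(|w|\le R).
\end{equation}

In both cases of the theorem, $(k_w)_{w\in\Lambda}$ is a frame for its closed
linear span $W$. The upper frame bound gives
$\sum_{w\in\Lambda}|k_w(z)|^2\le CK(z,z)$. Multiply by $e^{-\phi}$ and
integrate over $B(0,2R)$. By \eqref{eq:total} and \eqref{eq:tail},
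\begin{equation}\label{eq:count}
 \#\bigl(\Lambda\cap B(0,R)\bigr)\le CR^{n\varrho}.
\end{equation}

Let $(g_w)$ be the canonical dual frame in $W$, and put
$\theta_w=\langle k_w,g_w\rangle$. Then $\|g_w\|\le C$ and
$0\le\theta_w\le1$. The Bergman function of $W$ is
\[
 B_W=\sum_{w\in\Lambda}k_w\overline{g_w}\,e^{-\phi}.
\]
By the upper frame bounds, the sum of the absolute values of the terms is at
most $CB_\phi$. We may therefore integrate term by term. Cauchy--Schwarz gives
\[
 \biggl|\int\chi^RB_W\,dV-\sum_{w\in\Lambda}\theta_w\chi^R(w)\biggr|
 \le C\sum_{w\in\Lambda}\bigl\|\bigl(\chi^R-\chi^R(w)\bigr)k_w\bigr\| .
\]
If $|w|\le2R$, use \eqref{eq:tail} with $2R$ in place of $R$. The
corresponding term is at most
\[
 C\delta_{2R}/R+CR^{-N}\le CR^{-\sigma}\log R .
\]
If $|w|>2R$, then $\chi^R$ vanishes on $B(w,\delta_{|w|})$, and the term is at
most $C|w|^{-N}$. By \eqref{eq:count}, the sum of these last terms is bounded.
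Hence
\begin{equation}\label{eq:frame}
 \int\chi^RB_W\,dV=\sum_{w\in\Lambda}\theta_w\chi^R(w)
   +O\bigl(R^{n\varrho-\sigma}\log R+1\bigr).
\end{equation}

If $\Lambda$ is a sampling set, then $B_W=B_\phi$ and $\theta_w\le1$.
If $\Lambda$ is an interpolation set, then $B_W\le B_\phi$ and $\theta_w=1$.
Since $\chi\ge0$ and $\varrho>\sigma$, both assertions follow from
\eqref{eq:smooth} and \eqref{eq:frame}.
\end{proof}

\end{document}
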